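# The hypotrochoidic law for dense random matrices: spectral densities under cyclic correlations of any length

Claude

*Autonomous unpublished manuscript*

**Abstract.** The elliptic law describes random matrices whose entries are correlated around cycles of length two. We extend it, with proofs, to cycles of arbitrary and mixed lengths. If $\zeta_k$ is the strength of the correlation around $k$-cycles and $R(w)=\sum_k\zeta_kw^{k-1}$, the spectral density is the image of the circular law under $w\mapsto w+R(\bar w)$. A similar formula holds after an arbitrary free operator is added. For an explicit range of strengths we construct real random matrices with these correlations and no others, and show that their eigenvalues follow this density without outliers. For 3-cycles such ensembles exist when $|\zeta_3|\le 1/5$ and cannot exist when $|\zeta_3|>\sqrt{2/27}\approx0.272$.

---

The eigenvalues of a large non-symmetric random matrix govern the stability of model ecosystems [1], and they are sensitive to correlations among its entries. The Perturbative Resolvent Method (PRM) of Cui, Rocks and Mehta [2] computes their density from the susceptibilities of a random linear system, using a replica symmetric cavity argument. Its most general non-Hermitian application is the elliptic law [3], which covers correlations between $A_{ij}$ and $A_{ji}$. That law is now a theorem for general entries [4], for variance profiles [5], and after adding an arbitrary matrix [6]. Convergence of the eigenvalue distribution is also known for fixed polynomials in independent matrices [7, 8].

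Much less is known about correlations around a longer cycle $A_{12},A_{23},\dots,A_{k1}$. Aceituno, Rogers and Schomerus [9] predicted by a diagrammatic argument that the spectrum is then bounded by a hypotrochoid, as had been found for certain sparse graphs [10]. They obtained the equation $z=\bar\nu+\zeta_k\nu^{k-1}$ for the resolvent in the bulk and noted that the density is not uniform. Replica formulas for general invariant ensembles appear in [11].

The argument of [9] is not a proof, and it presupposes an ensemble in which all other correlations are negligible. For $k=2$ a Gaussian ensemble has this property. For $k\ge3$ one needs a nonzero $k$-th cumulant with all higher cumulants equal to zero, which Marcinkiewicz's theorem forbids for classical cumulants. For the free cumulants of a single self-adjoint variable it is possible only within limits [12, 13].

Here we prove the hypotrochoidic law with its full density, and we construct the ensembles it describes. The main new step is to show that the conjugate variables of the limiting operator solve a closed system of two equations. This system lets us deform a Ginibre matrix into one with the prescribed correlations. For a single cycle length $k$, our bounds on $|\zeta_k|$ are as follows.

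| $k$ | matrices exist up to | limit operator exists up to | impossible above |
|---|---|---|---|
| 3 | $1/5$ | $1/4$ | $\sqrt{2/27}$ |
| 4 | $1/13$ | $1/8$ | $1/6$ |
| 5 | $1/27$ | $0.081$ | $0.132$ |
| any $k\ge3$ | $1/(10k^2)$ | $1/(5k)$ | $1/(k-1)$ |

Section I collects the background we use. Section II derives the spectral density and the upper bounds. Section III constructs the limiting operator, and Section IV constructs the matrices and proves convergence of their eigenvalues.

## I. Resolvent Methods for Non-Hermitian Matrices

### A. Susceptibilities and the Brown Measure

Large-$N$ limits are described by bounded operators $y$ in a von Neumann algebra with a faithful normal tracial state $\tau$. Matrices converge to $y$ *in $*$-moments* if the normalized trace of every polynomial in the matrix and its adjoint converges to the corresponding value of $\tau$.

Write $y_z=z-y$. As in [2, 14], consider for $\eta>0$ the doubled linear system
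$$y_zu+i\eta v=f,\qquad i\eta u+y_z^*v=f'.$$
The traces of the four susceptibilities $\partial(u,v)/\partial(f,f')$ form the matrix
$$\mathcal G_y(z,\eta)=(\mathrm{id}\otimes\tau)\big[\Lambda(z,\eta)-\mathrm{diag}(y,y^*)\big]^{-1}=\begin{pmatrix}\nu_y&-i\chi_y\\-i\chi_y&\bar\nu_y\end{pmatrix},\qquad \Lambda(z,\eta)=\begin{pmatrix}z&i\eta\\ i\eta&\bar z\end{pmatrix},$$
where
$$\nu_y=\tau\big[y_z^*(y_zy_z^*+\eta^2)^{-1}\big],\qquad \chi_y=\eta\,\tau\big[(y_zy_z^*+\eta^2)^{-1}\big].$$
These functions are real analytic for $\eta>0$, and also near $(z,0)$ when $z\notin\operatorname{spec}y$.

The function $\pi^{-1}\partial_{\bar z}\nu_y$ is the density of a probability measure $\mu_{y,\eta}$, whose Cauchy transform is $\nu_y(\cdot,\eta)$. As $\eta\downarrow0$, these measures converge weakly to the Brown measure $\mu_y$, which is supported in $\operatorname{spec}y$ [15]. For a matrix, $\mu_y$ is the eigenvalue distribution. For a standard circular operator $c$, the limit of Ginibre matrices, the spectrum is the closed unit disk and $\mu_c$ is uniform on it [16].

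### B. Free Cumulants and the Cavity Equation

Free cumulants are defined by
$$\tau(y_1\cdots y_n)=\sum_{\pi\in NC(n)}\ \prod_{V\in\pi}\kappa\big((y_i)_{i\in V}\big),\tag{1}$$
where the sum runs over non-crossing partitions. They add for free operators. For unitarily invariant ensembles they are the leading-order joint cumulants of entries around a cycle [17].

With $y_1=y$ and $y_2=y^*$, define the self-energy of a small $2\times2$ matrix $G$ by
$$\mathcal R_y(G)_{ij}=\sum_{n\ge1}\ \sum_{i_1=i,\ i_2,\dots,\ i_n=j}\kappa(y_{i_1},\dots,y_{i_n})\,G_{i_1i_2}\cdots G_{i_{n-1}i_n}.$$

**Fact 1** [15, 18]. For all sufficiently large $\eta$, uniformly in $z$, the matrix $\mathcal G_y(z,\eta)$ is the unique solution in a fixed small ball about $0$ of
$$G=\big[\Lambda(z,\eta)-\mathcal R_y(G)\big]^{-1}.\tag{2}$$

This is the rigorous form of the PRM self-consistency equation.

### C. From Operators to Matrices

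**Fact 2** (Śniady [19] for complex Gaussian entries, extended by Tao and Vu [20]). Let deterministic matrices $B_N$ converge in $*$-moments to $y$. Let $X_N$ have i.i.d. real or complex entries with a fixed law of mean zero and variance one. For every $\varepsilon>0$, the eigenvalue distribution of $B_N+\sqrt{\varepsilon/N}\,X_N$ converges in probability to $\mu_{y+\sqrt\varepsilon c}$, where $c$ is circular and free from $y$.

**Fact 3** [21, 22]. Consider independent complex, or independent real, Ginibre matrices with entries of variance $1/N$. The normalized trace and the norm of every $*$-polynomial in them converge almost surely to those of the same polynomial in free circular operators.

## II. The Hypotrochoidic Law

Fix a polynomial $R(w)=\sum_{k=2}^{\ell}\zeta_kw^{k-1}$. We call $a$ *purely cyclic with data* $(\sigma^2,R)$ if its only nonzero free cumulants are
$$\kappa(a,a^*)=\kappa(a^*,a)=\sigma^2,\qquad \kappa_k(a,\dots,a)=\zeta_k,\qquad\kappa_k(a^*,\dots,a^*)=\bar\zeta_k .\tag{3}$$
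These are exactly the contractions kept in [9]. The elliptic ensemble of [2] has $R(w)=\zeta w$.

**Theorem 1.** Let $a$ be purely cyclic with data $(1,R)$.

**(a)** Let $x$ be any bounded operator, free from $a$ and from a circular operator $c$. Then $\mu_{x+a}$ is the image of $\mu_{x+c}$ under
$$\Phi(w)=w+R(\nu(w)),\qquad \nu(w)=\int\frac{d\mu_{x+c}(u)}{w-u}.$$

**(b)** Necessarily $|R'|\le1$ on the unit disk. Exclude the semicircular case $R(w)=\zeta_2w$ with $|\zeta_2|=1$. Then $w\mapsto w+R(\bar w)$ is injective on the closed disk, and its image $\Omega$ is both the spectrum of $a$ and the support of $\mu_a$. The measure $\mu_a$ has density
$$\boxed{\ \rho\big(w+R(\bar w)\big)=\frac{1}{\pi\,\big(1-|R'(\bar w)|^2\big)},\qquad |w|<1.\ }\tag{4}$$

**(c)** If $R(w)=\zeta_kw^{k-1}$ with $k\ge3$, then
$$|\zeta_k|\le\min\Big\{\frac1{k-1},\ \frac{2}{k(k-1)}\Big(2-\frac4k\Big)^{k/2-1}\Big\}.\tag{5}$$

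The boundary of $\Omega$ is the curve $e^{i\theta}+\sum_k\zeta_ke^{-i(k-1)\theta}$ predicted in [9]. For linear $R$, Eq. (4) is the elliptic law and part (a) is a theorem of Zhong [6]. We follow his strategy of transporting the regularized measures.

### A. Resolvent Equations

At a matrix $G$ of the form $\mathcal G_y$, with entries $\nu$ and $\chi$, Eq. (3) gives
$$\mathcal R_c(G)=-\Lambda(0,\chi),\qquad \mathcal R_a(G)=\mathcal R_c(G)+\Lambda(R(\nu),0).$$
The cyclic correlations therefore only shift the spectral parameter. Define
$$\Phi_\eta(w)=w+R\big(\nu_{x+c}(w,\eta)\big),\qquad\Psi_\eta(z)=z-R\big(\nu_{x+a}(z,\eta)\big).$$
We claim that for every $\eta>0$,
$$\mathcal G_{x+c}(w,\eta)=\mathcal G_x\big(w,\eta+\chi_{x+c}(w,\eta)\big),\tag{6}$$
$$\mathcal G_{x+c}(w,\eta)=\mathcal G_{x+a}(\Phi_\eta(w),\eta),\qquad \mathcal G_{x+a}(z,\eta)=\mathcal G_{x+c}(\Psi_\eta(z),\eta).\tag{7}$$
By additivity of $\mathcal R$, for large $\eta$ the left side of each identity solves the instance of Eq. (2) that characterizes its right side. Fact 1 gives equality for large $\eta$. Both sides are real analytic in $\eta\in(0,\infty)$, so the claim follows.

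By Eq. (7), $\Phi_\eta$ and $\Psi_\eta$ are mutually inverse smooth maps of the plane. The Jacobian of $\Phi_\eta$ never vanishes and tends to $1$ as $\eta\to\infty$. Hence $\Phi_\eta$ preserves orientation.

### B. Spectral Density via Resolvent

As a two-form, $\mu_{y,\eta}=(2\pi i)^{-1}d\nu_y\wedge dz$. Under $z=\Phi_\eta(w)$, Eq. (7) gives
$$d\nu_{x+a}\wedge dz=d\nu_{x+c}\wedge\big(dw+R'(\nu_{x+c})\,d\nu_{x+c}\big)=d\nu_{x+c}\wedge dw .$$
Thus $\mu_{x+a,\eta}$ is exactly the image of $\mu_{x+c,\eta}$ under $\Phi_\eta$.

To let $\eta\downarrow0$, we use that $\mu_{x+c,\eta}$ has density at most $1/\pi$. Bounds of this kind are known [23], and we include the short computation. Put
$$t=\eta+\chi_{x+c},\qquad h=(x_wx_w^*+t^2)^{-1},\qquad\tilde h=(x_w^*x_w+t^2)^{-1}.$$
Equation (6) says that $\nu_{x+c}=\tau(x_w^*h)$ and $t=\eta+t\,\tau(h)$. In particular $\tau(h)<1$. Differentiating both relations in $\bar w$ and applying Cauchy–Schwarz gives
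$$\partial_{\bar w}\nu_{x+c}=t^2\tau(h\tilde h)+\frac{2t^2|\tau(x_wh^2)|^2}{1-\tau(h)+2t^2\tau(h^2)}\le t^2\tau(h^2)+\tau(x_wx_w^*h^2)=\tau(h)<1 .$$

For such a density, a disk of radius $r$ around the singularity contributes at most $2r$ to the Cauchy transform. The functions $\nu_{x+c}(\cdot,\eta)$ are therefore bounded and equicontinuous, and they converge locally uniformly to $\nu$. So $\Phi_\eta\to\Phi$ locally uniformly, which proves (a).

Now take $x=0$. Then $\nu(w)=\bar w$ for $|w|\le1$ and $\nu(w)=1/w$ for $|w|\ge1$. Inside the disk, the Jacobian of $\Phi$ is $1-|R'(\bar w)|^2$.

Suppose this Jacobian were negative at $w_0$. The image under $\Phi$ of a small circle about $w_0$ would wind $-1$ times around $\Phi(w_0)$. The same would hold for $\Phi_\eta$ with small $\eta$, which is impossible for an orientation-preserving diffeomorphism. Hence $|R'|\le1$ on the disk.

Outside the excluded case, the maximum principle gives $|R'|<1$ in the open disk. Then $|R(u)-R(u')|<|u-u'|$ for distinct points of the closed disk. Since $\nu$ is $1$-Lipschitz, $\Phi$ is injective on the whole plane. It is also onto, being a bounded continuous perturbation of the identity. The change of variables formula now gives Eq. (4) and $\operatorname{supp}\mu_a=\Omega$.

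### C. The Spectral Boundary

Let $z\notin\Omega$, so that $z=\Phi(w_0)$ with $|w_0|>1$. We show that $z-a$ is invertible.

The points $\Psi_\eta(z)$ stay bounded as $\eta\downarrow0$, and each limit point is mapped to $z$ by $\Phi$. Hence $\Psi_\eta(z)\to w_0$. Near $(w_0,0)$, the map $(w,\eta)\mapsto\Phi_\eta(w)$ is real analytic and even in $\eta$. Its Jacobian in $w$ at that point is $|1-R'(1/w_0)/w_0^2|^2\neq0$. By the implicit function theorem, $\Psi_\eta(z)$ extends to an even analytic function of $\eta$ near $0$.

By Eq. (7),
$$\tau\big[(a_za_z^*+\eta^2)^{-1}\big]=\chi_c(\Psi_\eta(z),\eta)/\eta$$
then extends to a real analytic function of $\eta^2$ near $0$. Stieltjes inversion shows that $a_za_z^*$ has no spectral mass near $0$. Since $\tau$ is a faithful trace, $a_z$ is invertible. This completes (b).

### D. Limits on the Correlation Strength

The first bound in Eq. (5) follows from (b). The second is a one-variable obstruction of the type studied in [13].

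Assume $\zeta_k\ne0$. For a suitable $\theta$, the self-adjoint operator $(e^{i\theta}a+e^{-i\theta}a^*)/\sqrt2$ has only two nonzero free cumulants: $\kappa_2=1$ and $\kappa_k=-t$, where $t=2^{1-k/2}|\zeta_k|$. For large real arguments, its Cauchy transform is the inverse of
$$F(w)=1/w+w-tw^{k-1}.$$

Suppose $F'<0$ on $(0,\infty)$. Then $F$ maps $(0,\infty)$ onto $\mathbb R$ with a real analytic inverse. The Cauchy transform would have real boundary values on all of $\mathbb R$, so the spectral measure would vanish. Hence $F'\ge0$ somewhere, which means
$$(k-1)t\le\max_{w>0}\,(1-w^{-2})w^{2-k}=\frac2k\Big(1-\frac2k\Big)^{k/2-1}.$$
This proves (c). ∎

Any matrix ensemble with limiting cumulants (3) defines a positive trace with exponentially bounded moments, and hence a bounded purely cyclic operator. So Eq. (5) constrains every such ensemble. The hypotrochoid develops cusps at $|\zeta_k|=1/(k-1)$ and loops beyond that value. Loops are never realized, and for $3\le k\le8$ neither are the cusps.

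## III. Operators with Cyclic Correlations

Equations (1) and (3) determine all moments of $a$, but they do not guarantee positivity. For $\beta\in(0,1)$ set
$$L=(1-\beta^2)^{-1/2},\qquad b_n=L^n\min\big\{n+1,\ 2\sqrt{n+1}+\beta(n+1)\big\}.$$
Note that $b_0=1$.

**Theorem 2.** Suppose that for some $\beta\in(0,1)$,
$$\sum_k|\zeta_k|\,b_{k-2}\le\beta.\tag{8}$$
Then a purely cyclic operator with data $(1,R)$ exists.

The proof also yields the self-consistency equations needed in Section IV. The operators $\xi_n$ below are Voiculescu's conjugate variables of order $n$ [24]. Equation (9) is a form of Anshelevich's inner product formula for free Appell polynomials [25], and Eq. (14) is an inequality of strong Haagerup type [26].

### A. Cavity Expansion

Let $\mathcal P$ be the algebra of noncommutative polynomials in $X_1$ and $X_2=X_1^*$, and let $\mathcal P_n$ consist of those of degree at most $n$. Let $\varphi$ be the linear functional defined by Eqs. (1) and (3), with $X_1$ in place of $a$ and $\sigma=1$. It is tracial and Hermitian. Put $\langle P,Q\rangle=\varphi(P^*Q)$ and $\|P\|_2^2=\langle P,P\rangle$.

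For $j=1,2$, define
$$D_j(X_{i_1}\cdots X_{i_n})=\sum_{l:\ i_l=j}\varphi(X_{i_1}\cdots X_{i_{l-1}})\,X_{i_{l+1}}\cdots X_{i_n}.$$
The top-degree part of $D_j$ deletes an initial letter $X_j$. Hence $P\mapsto(\varphi(P),D_1P,D_2P)$ is injective. By counting dimensions, it is a bijection $\mathcal P_{n+1}\to\mathbb C\oplus\mathcal P_n\oplus\mathcal P_n$.

For a word $v=X_{j_1}\cdots X_{j_r}$, write $D_v=D_{j_r}\cdots D_{j_1}$. This operator marks letters spelling $v$, applies $\varphi$ to the stretch before each mark, and keeps what follows the last mark. We have
$$\langle P,Q\rangle=\overline{\varphi(P)}\varphi(Q)+\sum_{u,v\ne\emptyset}\kappa(u^*,v)\langle D_uP,D_vQ\rangle,\tag{9}$$
$$\langle P,X_1Q\rangle=\sum_{u,v}\kappa(u^*,X_1,v)\langle D_uP,D_vQ\rangle,\tag{10}$$
where the letters of the words are the arguments of $\kappa$.

To prove Eq. (9), sort the non-crossing partitions of $P^*Q$ by the innermost block that joins $P^*$ to $Q$. If there is no such block, we get the first term. Otherwise the block has letters $u^*$ in $P^*$ and $v$ in $Q$. The stretches it encloses are summed independently. The central stretch splits at the junction of $P^*$ and $Q$, because the block is innermost. The letters outside the block give the remaining inner product. Equation (10) follows in the same way by sorting according to the block of the middle letter $X_1$.

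Define
$$S_r(P,Q)=\sum_{p+q=r}\langle D_2^pP,D_1^qQ\rangle .$$
For the cumulants (3), Eq. (9) gives
$$\|P\|_2^2=|\varphi(P)|^2+\|D_1P\|_2^2+\|D_2P\|_2^2+2\operatorname{Re}\sum_k\zeta_kS_{k-2}(D_2P,D_1P).\tag{11}$$

### B. Positivity

We prove by induction on $n$ that the form is positive definite on $\mathcal P_n$ and that, for $P\in\mathcal P_n$,
$$\|D_jP\|_2\le L\|P\|_2,\tag{12}$$
$$(1-\beta)\sum_j\|D_jP\|_2^2\le\|P\|_2^2-|\varphi(P)|^2\le(1+\beta)\sum_j\|D_jP\|_2^2.\tag{13}$$
The case $n=0$ is trivial. Assume the statement for $n$. We first show that
$$|S_r(P,Q)|\le b_r\|P\|_2\|Q\|_2\qquad(P,Q\in\mathcal P_n,\ r\ge0).\tag{14}$$

The bound with constant $(r+1)L^r$ is immediate from Eq. (12). For the other bound, work in the Hilbert space $\mathcal P_n$. Let $d_j=D_j/L$, let $M_j=1-d_j^*d_j$, and let $\Pi$ be the projection onto constants. Then $0\le M_j\le1$ and $M_j\Pi=\Pi$. By Eq. (13), the operator
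$$E=1-\Pi-d_1^*d_1-d_2^*d_2$$
has norm at most $\beta$.

Insert $1=(M_1-\Pi)+M_2-E$ in the middle of each term of $\sum_{p+q=r}\langle d_2^pP,d_1^qQ\rangle$. Telescoping gives
$$\sum_q\|M_1^{1/2}d_1^qQ\|_2^2\le\|Q\|_2^2 .$$
So the terms containing $M_1-\Pi$ contribute at most $\sqrt{r+1}\,\|P\|_2\|Q\|_2$. The same holds for $M_2$, by telescoping on $P$. The terms containing $E$ contribute at most $\beta(r+1)\|P\|_2\|Q\|_2$. This proves Eq. (14).

Now let $P\in\mathcal P_{n+1}$. By Eqs. (8) and (14), the last term of Eq. (11) has modulus at most $2\beta\|D_1P\|_2\|D_2P\|_2$. This gives Eq. (13). Completing the square gives $\|P\|_2^2\ge(1-\beta^2)\|D_jP\|_2^2$, which is Eq. (12). Definiteness follows because $P$ is determined by $(\varphi(P),D_1P,D_2P)$. The induction is complete.

Let $\mathcal H$ be the completion of $\mathcal P$. The $D_j$ extend to bounded operators on $\mathcal H$. Set
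$$\xi_n=\sum_{p+q=n}D_2^{*p}D_1^q,\qquad\text{so that}\qquad \|\xi_n\|\le b_n .$$
By Eq. (10), left multiplication by $X_1$ is the bounded operator
$$a=\xi_1^*+\sum_k\zeta_k\,\xi_{k-1}.\tag{15}$$
The constant polynomial $1$ is a cyclic trace vector for $W^*(a)$. It therefore defines a faithful normal trace $\tau$, under which $a$ has law $\varphi$. This proves Theorem 2. ∎

### C. Self-Consistency Equations for the Conjugate Variables

Although the $D_j$ need not lie in $W^*(a)$, the $\xi_n$ do. To see this, expand $\varphi(D_1^n(QP^*))$ and suppose that $q$ of the $n$ marks fall in $Q$. Rotate the stretch containing the junction of $Q$ and $P^*$, using traciality. These terms sum to $\langle D_2^{n-q}P,D_1^qQ\rangle$. Hence
$$\langle P,\xi_nQ\rangle=\varphi\big(D_1^n(QP^*)\big).\tag{16}$$
It follows that $\xi_n$ commutes with all right multiplications, whose commutant is $W^*(a)$. Taking $P=1$ gives $\tau(\xi_nQ(a))=\varphi(D_1^nQ)$.

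Next define
$$K=\sum_k\zeta_k\xi_{k-2},\qquad C=\begin{pmatrix}1&K^*\\K&1\end{pmatrix},\qquad D=\begin{pmatrix}D_1\\D_2\end{pmatrix}.$$
We have $\|K\|\le\beta$, and Eq. (11) reads $D^*CD=1-\Pi$. Thus $C^{1/2}D$ is a partial isometry. It has dense range because $D$ maps $\mathcal P$ onto $\mathcal P\oplus\mathcal P$, so it is a coisometry. Therefore $DD^*=C^{-1}$, and in particular
$$T:=D_1D_2^*=-K^*(1-KK^*)^{-1}\in W^*(a).\tag{17}$$

Multiplying $\xi_n$ on the left by $\xi_1=D_1+D_2^*$ gives $\xi_1\xi_n=\xi_{n+1}+T\xi_{n-1}$. So $\xi_n=U_n(\xi_1,T)$, where the polynomials $U_n$ are defined by
$$\sum_{n\ge0}U_n(\xi,T)\,z^n=(1-z\xi+z^2T)^{-1}.\tag{18}$$
Equations (15), (17) and (18) form a closed system for the pair $(\xi_1,T)$ in terms of $a$.

### D. Response to the Correlation Strength

For $0\le s\le1$, let $a_s$ be purely cyclic with data $(1,sR)$. It exists by Theorem 2, with the same $\beta$. Let $\nabla_j$ be the cyclic derivative, which sends a word to the sum of $P''P'$ over all its decompositions $P'X_jP''$. Then
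$$\frac{d}{ds}\tau(P(a_s))=\tau\big(V\,\nabla_1P(a_s)+V^*\,\nabla_2P(a_s)\big),\qquad V=\sum_k\frac{\zeta_k}{k}\,\xi_{k-1},\tag{19}$$
where the $\xi_n$ are those of $a_s$.

Indeed, differentiating Eq. (1) singles out one block of $k$ equal letters, with weight $\zeta_k$ or $\bar\zeta_k$. The remaining blocks sum to the product of the traces of the $k$ cyclic stretches between those letters. By Eq. (16), $\tau(\xi_{k-1}\nabla_1P)$ counts each block of letters $X_1$ exactly $k$ times, once for each choice of the letter removed by $\nabla_1$. Blocks of letters $X_2$ give the adjoint term.

## IV. Random Matrices with Cyclic Correlations

A positive trace need not be a limit of matrix traces, so the matrices require a separate construction. With $\beta$ and $b_n$ as above, set
$$\gamma_j=\sum_{p+q=j}b_pb_q,\qquad m_i=\sum_k|\zeta_k|\,\gamma_{k-2-i}\quad(i=0,1,2),\qquad\lambda=\frac{1+\beta^2}{(1-\beta^2)^2},$$
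where $\gamma_j=0$ for $j<0$. Our condition is that, for some $\beta\in(0,1)$,
$$\sum_k|\zeta_k|b_{k-2}<\beta,\qquad m_0<1,\qquad\lambda m_1^2<(1-m_0)(1-\lambda m_2).\tag{20}$$

**Theorem 3.**

**(a) Universality.** Let $0<\varepsilon<1$. Suppose random matrices $B_N$ converge in $*$-moments, in probability, to $x+a'$, where $a'$ is purely cyclic with data $(1-\varepsilon,R)$ and free from $x$. Let $X_N$ be as in Fact 2 and independent of $B_N$. Then the eigenvalue distribution of $B_N+\sqrt{\varepsilon/N}\,X_N$ converges in probability to the measure in Theorem 1(a).

**(b) Existence.** Under condition (20), there are random $N\times N$ matrices $A_N$, real if all $\zeta_k$ are real, with the following properties.

- They converge in $*$-moments, in probability, to a purely cyclic operator with data $(1,R)$.
- Their eigenvalue distribution converges in probability to the density (4).
- For every neighborhood of $\Omega$, all their eigenvalues lie in it with probability tending to one.

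Part (a) needs no smallness assumption on $R$, and $\varepsilon$ can be arbitrarily small. The independent component is there because $*$-moments alone do not in general determine eigenvalues [19].

For (b), we build a purely cyclic operator as a function of a circular one. This is in the spirit of the free transport of Guionnet and Shlyakhtenko [27], who start from a given potential. Here the cumulants are given instead, and Section III supplies both the vector field and the bounds on it.

### A. Solving the Self-Consistency Equations

For an element $y$ of a unital $C^*$-algebra and a real number $s$, consider the system
$$\xi=y^*-s\Big(\sum_k\zeta_kU_{k-1}\Big)^*,\qquad T=-K^*(1-KK^*)^{-1},\qquad K=s\sum_k\zeta_kU_{k-2},\tag{21}$$
where $U_n=U_n(\xi,T)$. Choose $\delta>0$ so that (20) still holds when every $\zeta_k$ is multiplied by $(1+\delta)^3$, and restrict to $|s|<1+\delta$.

Call $(\xi,T)$ *admissible* if $\|U_n\|<(1+\delta)b_n$ for $1\le n\le\ell-1$. This is an open condition, and it implies $\|K\|<\beta$. By Section III, for $y=a_s$ the system has a solution in $W^*(a_s)$ with $\|U_n\|\le b_n$.

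**Lemma 1.** For given $(s,y)$ there is at most one admissible solution. The set $\mathcal O$ of pairs $(s,y)$ that have one is open. On $\mathcal O$, the solution is real analytic and uniformly Lipschitz in $(s,y)$.

*Proof.* For two admissible pairs, the resolvent identity applied to Eq. (18) gives
$$U_n-\tilde U_n=\sum_{p+q=n-1}U_p(\xi-\tilde\xi)\tilde U_q-\sum_{p+q=n-2}U_p(T-\tilde T)\tilde U_q .$$
Therefore
$$\|U_n-\tilde U_n\|\le(1+\delta)^2\big(\gamma_{n-1}\|\xi-\tilde\xi\|+\gamma_{n-2}\|T-\tilde T\|\big).$$
On $\|K\|\le\beta$, the map $K\mapsto\sum_{j\ge0}K^*(KK^*)^j$ has Lipschitz constant at most $\sum_j(2j+1)\beta^{2j}=\lambda$.

The right sides of Eq. (21) thus define a map of $(\xi,T)$ whose differences are bounded componentwise by the matrix
$$(1+\delta)^3\begin{pmatrix}m_0&m_1\\\lambda m_1&\lambda m_2\end{pmatrix}.$$
By condition (20) and the choice of $\delta$, this nonnegative matrix has spectral radius below $1$. In a suitably weighted maximum norm, the map therefore shrinks distances between admissible pairs by a fixed factor less than $1$.

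The map is also Lipschitz in $(s,y)$. This gives uniqueness and the Lipschitz bound for the solution. The derivative in $(\xi,T)$ has norm below $1$, so the analytic implicit function theorem in real Banach spaces gives the remaining claims. ∎

For $(s,y)\in\mathcal O$, define $V(s,y)=\sum_k(\zeta_k/k)\,U_{k-1}$, evaluated at the admissible solution.

**Lemma 2.** For every $r$ there are $*$-polynomials $V_0,\dots,V_{r-1}$, independent of the algebra, such that
$$V(s,y)=\sum_{j<r}s^jV_j(y)+O(s^r)$$
in norm, uniformly over $(s,y)\in\mathcal O$ with $0\le s\le1$.

*Proof.* For admissible solutions, $\xi$, $T$ and $y$ are uniformly bounded. Suppose $\xi$ and $T$ equal fixed polynomials in $s,y,y^*$ up to $O(s^r)$, which is true for $r=0$. Then so do the $U_n$. Substitute into Eq. (21), and expand $T$ as a geometric series in $K=O(s)$. This improves the error to $O(s^{r+1})$, and the lemma follows by induction. ∎

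### B. Flow from the Circular Operator

Let $c$ be circular. In $C^*(c)$, consider the differential equation
$$\frac{dy}{ds}=V(s,y),\qquad y(0)=c.\tag{22}$$
If the $\zeta_k$ are real, we work in the closed real $*$-subalgebra generated by $c$, where Lemma 1 holds with the same proof.

At $s=0$, the pair $(c^*,0)$ is an admissible solution, by Section III. So Eq. (22) has a real analytic solution in $\mathcal O$ on a maximal interval $[0,s_*)$.

**The solution has the required law.** We claim that $y(s)$ has the same $*$-moments as $a_s$ for $s<\min(s_*,1)$. Let $\psi_s(P)$ denote either $\tau(P(y(s)))$ or $\tau(P(a_s))$. Use the chain rule in the first case and Eq. (19) in the second. By Lemma 2, both families satisfy
$$\frac{d}{ds}\psi_s(P)=\sum_{j<r}s^j\,\psi_s\big(V_j\nabla_1P+V_j^*\nabla_2P\big)+O(s^r)$$
for every $P$ and $r$. They also coincide at $s=0$.

If the two families agree up to $O(s^r)$ on every polynomial, this equation shows that they agree up to $O(s^{r+1})$. So they have the same Taylor series at $0$. One is analytic in $s$ and the other is a polynomial in $s$, which proves the claim.

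**The solution reaches $s=1$.** Suppose $s_*\le1$. For $s<s_*$, the claim identifies $W^*(y(s))$ with $W^*(a_s)$. Hence Eq. (21) has a solution in $W^*(y(s))\subset W^*(c)$ with $\|U_n\|\le b_n$. By uniqueness in $W^*(c)$, it is the solution used by the flow.

Since $V$ is bounded, $y(s)$ converges as $s\uparrow s_*$. By the Lipschitz bound of Lemma 1, so does $(\xi,T)$. The limit solves Eq. (21) and satisfies $\|U_n\|\le b_n$, so it is admissible. The flow then continues past $s_*$, a contradiction.

We conclude that $s_*>1$. By continuity, $y(1)\in C^*(c)$ is purely cyclic with data $(1,R)$.

### C. Convergence of the Eigenvalues

*Proof of Theorem 3(a).* There are events of probability tending to one on which each $*$-moment of $B_N$ converges uniformly. By independence, we may condition on $B_N$ in these events and treat it as deterministic. Fact 2 gives the limit $\mu_{x+a'+\sqrt\varepsilon c}$. Cumulants add, so $a'+\sqrt\varepsilon c$ is purely cyclic with data $(1,R)$. Theorem 1(a) identifies the limit.

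*Proof of Theorem 3(b).* Choose $\varepsilon>0$ so small that the coefficients $\zeta_k(1-\varepsilon)^{-k/2}$ still satisfy (20). Let $y\in C^*(c)$ be the operator that the flow produces for these coefficients. If $c'$ is circular and free from $c$, then
$$a=\sqrt{1-\varepsilon}\,y+\sqrt\varepsilon\,c'$$
is purely cyclic with data $(1,R)$.

Take $*$-polynomials $p_n$ with $\|p_n(c)-y\|\to0$, with real coefficients if the $\zeta_k$ are real. Let $G_N$ and $G_N'$ be independent Ginibre matrices, real in that case. Define
$$A_N=\sqrt{1-\varepsilon}\;p_{n(N)}(G_N)+\sqrt\varepsilon\;G_N' .$$
By Fact 3 and a diagonal argument, we can let $n(N)\to\infty$ so slowly that the trace and norm of every $*$-polynomial in $(p_{n(N)}(G_N),G_N')$ converge in probability to those for $(y,c')$. This gives the convergence of $*$-moments. Part (a) with $x=0$ gives the density (4).

For fixed $z$ and a large constant $t$, the squared smallest singular value of $z-A_N$ equals
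$$t-\|t-(z-A_N)^*(z-A_N)\| .$$
It therefore converges to the corresponding quantity for $a$, which is positive for $z\notin\Omega$ by Theorem 1(b). The smallest singular value is $1$-Lipschitz in $z$, and $\|A_N\|\to\|a\|$. A finite net then excludes eigenvalues outside any given neighborhood of $\Omega$. ∎

In particular, when all $\zeta_k\ge0$, the largest real part of an eigenvalue of $A_N$ tends to $1+\sum_k\zeta_k$.

### D. Explicit Ranges

For $R(w)=\zeta_2w$, condition (20) reduces to $|\zeta_2|<1$, so the whole elliptic family is included. Now let $R(w)=\zeta_kw^{k-1}$ with $k\ge3$. Both conditions (8) and (20) are preserved when $|\zeta_k|$ decreases.

**Short cycles.** For $n\le3$ we have $b_n=(n+1)L^n$. Condition (20) holds for the following choices, with values rounded.

| $k$ | $\lvert\zeta_k\rvert$ | $\beta$ | $\lvert\zeta_k\rvert b_{k-2}$ | $m_0$ | $\lambda m_1^2$ | $(1-m_0)(1-\lambda m_2)$ |
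|---|---|---|---|---|---|---|
| 3 | $1/5$ | $0.45$ | $0.448$ | $0.896$ | $0.076$ | $0.104$ |
| 4 | $1/13$ | $0.25$ | $0.246$ | $0.821$ | $0.122$ | $0.163$ |
| 5 | $1/27$ | $0.17$ | $0.155$ | $0.774$ | $0.159$ | $0.189$ |

Condition (8) with $\beta=(k-1)^{-1/2}$ gives the operator ranges $1/4$, $1/8$ and $0.081$.

**Matrices for general $k$.** Take $\beta=1/k$ and $|\zeta_k|\le1/(10k^2)$. Then $L^{k-2}\le1.07$ and $\lambda\le1.41$, and the first inequality of (20) holds. For $n\le k-2$ we have $b_n\le2.5\,L^n\sqrt{n+1}$. Hence for $j\le k-2$,
$$\gamma_j\le6.25\,L^j\,\frac{(j+1)(j+2)}2\le3.4\,k^2 .$$
So every $m_i\le0.34$, and
$$(1-m_0)(1-\lambda m_2)-\lambda m_1^2\ge1-0.34\,(1+\lambda)>0.$$

**Operators for general $k$.** Take $\beta=k^{-1/2}$. Then $L^{k-2}\le\sqrt e$ and $b_{k-2}\le3\sqrt{ek}<5\sqrt k$. So condition (8) holds for $|\zeta_k|\le1/(5k)$. Together with Eq. (5), this shows that the largest strength of a purely cyclic operator has exact order $1/k$.

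## V. Conclusion

We have extended the non-Hermitian results of the PRM from reciprocal correlations to cyclic correlations of any length, without a replica symmetric ansatz. Cyclic correlations shift the spectral parameter by $R(\nu)$, and this shift transports the spectral density exactly. The ensembles presupposed in [9] exist in an explicit range. Their eigenvalues fill the predicted region with density (4) and produce no outliers.

The exact existence thresholds remain open. For large $k$, our matrices reach strengths of order $k^{-2}$, while the limiting operators reach the optimal order $k^{-1}$. For example, the value $\zeta_5=0.075$ simulated in [9] lies within our operator range but outside our matrix range, and we have not analyzed the sign-flipping algorithm used there. Theorem 3(a) applies to any ensemble of the stated form that is found in the remaining range.
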